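\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\K{\mathcal{K}}
\def\T{\mathcal{T}}
\def\G{\mathcal{G}}
\def\M{\mathcal{M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Sequential stripe formation]{Sequential stripe formation in a reaction-diffusion system with density-dependent motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The system
\begin{equation*}\tag{$\ast$}
\begin{cases}
u_t=(\gamma(v)u)_{xx}+\alpha uF(w),& x\in\R,\ t>0,\\
v_t=Dv_{xx}+u-v,& x\in\R,\ t>0,\\
w_t=w_{xx}-uF(w),& x\in\R,\ t>0,
\end{cases}
\end{equation*}
was designed to explain why a spreading colony of self-trapping bacteria lays down stripes one after another. We prove that it does so in the following regime:
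\begin{itemize}
\item the motility $\gamma$ drops steeply at a threshold to a small positive value, and $D$ lies in a corresponding range of small values;
\item the growth is slow, the nutrient is abundant, and the inoculum is close to a Gaussian below the threshold.
\end{itemize}
For fixed parameters in this regime, the solution forms an infinite sequence of stripes behind a front that moves at the Fisher--KPP speed. The distances and the time lags between consecutive stripes are bounded above and below. Each stripe is thin, carries a mass of order one, and is bordered by a depleted gap. The lifetime of this structure can be made arbitrarily long, uniformly along the sequence. The proof identifies an explicit nucleation rule in the sharp-threshold limit and shows that this rule never degenerates.
\end{abstract}

\maketitle

\section{Introduction and main results}
Liu et al.\ \cite{Liu} engineered a strain of {\it E.~coli} whose motility is switched off by a signal that the cells themselves secrete. A drop of these cells on nutrient agar does not grow into a uniform lawn. As the colony spreads, it leaves behind stripes of high and low density, and the stripes appear one at a time. The model given in \cite{Liu} for this experiment is
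\begin{equation}\label{orig}
\begin{cases}
u_t=\Delta(\gamma(v)u)+\alpha uF(w),\\
v_t=D\Delta v+u-v,\\
w_t=\Delta w-uF(w).
\end{cases}
\end{equation}
Here $u$ is the cell density, $v$ the signal and $w$ the nutrient. The motility $\gamma$ is a steep decreasing Hill function, and $F$ is a saturating uptake rate. A two-component version with logistic growth was introduced in \cite{Fu}. The results available for these models fall into three groups.
\begin{itemize}
\item[(1)] {\it Boundedness and convergence to constants.} Jin, Shi and Wang \cite{JSW} proved global boundedness for \eqref{orig} in planar domains when $\gamma$ has positive lower and upper bounds. They also showed that no pattern survives if $D$ is large. Degenerate motilities and higher dimensions were treated in \cite{LW,JLZ}, and \cite{JLZ} rules out patterns when $s\gamma(s)$ is nondecreasing. See \cite{TW,JKW,FJ,JM} for related systems.
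\item[(2)] {\it Stationary patterns.} Linear instability and simulations in \cite{JSW} indicate patterns for small $D$. Non-constant steady states of two-component versions were studied in \cite{SIK,MPW,WX}.
\item[(3)] {\it Fronts.} Travelling waves of the logistic version were constructed in \cite{LiW}, and pulsating waves were described by a multiple-scale expansion in \cite{MPW}. Using a formal ansatz and simulations, Fu et al.\ \cite{Fu} attributed the stripes to repeated nucleation of immotile regions ahead of the last stripe.
\end{itemize}
We know of no proof that a solution of \eqref{orig} actually produces a sequence of stripes, which is what the model was built to show. The aim of this paper is to give such a proof in one space dimension.

We consider \eqref{orig} on $\R$ with initial data $(u_0,0,w_0)$, where $w_0>0$ is a constant. Set $\gamma_0=\gamma(0)$, and let $\e=\alpha F(w_0)$ be the initial growth rate. We assume throughout that $\gamma_0\ge\frac12$ and $0<\e\le1$. We measure time in units of $1/\e$ and length in units of $\sqrt{\gamma_0/\e}$, and we replace $\gamma$ by $\gamma/\gamma_0$. With
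\[
n=\alpha(w_0-w),\qquad a=\frac{F(w)}{F(w_0)},\qquad \mu=\sqrt{\frac{D\e}{\gamma_0}},\qquad d=\frac1{\gamma_0}\le 2,
\]
the problem becomes
\begin{equation}\label{sys}
\begin{cases}
u_t=(\gamma(v)u)_{xx}+au,& x\in\R,\ t>0,\\
\e v_t=\mu^2v_{xx}+u-v,& x\in\R,\ t>0,\\
n_t=dn_{xx}+au,& x\in\R,\ t>0,\\
(u,v,n)(x,0)=(u_0(x),0,0),& x\in\R.
\end{cases}
\end{equation}
We fix a Gaussian $g(x)=g_0e^{-g_1x^2}$ with $0<g_0<1$ and $g_1>0$. Our hypotheses involve a small number $\delta>0$, and they become stronger as $\delta$ decreases.
\begin{itemize}
\item[(H1)] $\gamma\in C^3([0,\infty))$ is nonincreasing, $\gamma(0)=1$, and
\[
\gamma(s)\ge1-\delta s\ \text{ on }[0,1-\delta],\qquad \int_1^{1/(\delta\mu)}\gamma(s)\,ds\le\delta,\qquad \inf\gamma\ge\frac{\mu^2}{\delta}.
\]
\item[(H2)] $F\in C^1([0,\infty))$ is nondecreasing, $F(0)=0$, and
\[
F(w)\ge F(w_0)\big(1-\delta\alpha(w_0-w)\big)\quad\text{on }[0,w_0].
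\]
\item[(H3)] $u_0\in W^{1,\infty}(\R)$, $0\le u_0\le2g$ and $\|u_0-g\|_{L^\infty}\le\delta$.
\end{itemize}
These hypotheses admit the nonlinearities of the original model,
\[
\gamma(s)=\frac{1+\gamma_1s^m}{1+s^m},\qquad F(w)=\frac{w^2}{F_0+w^2}\quad(F_0>0).
\]
Indeed, (H1) holds if $m$ is large and $\mu^2/\delta\le\gamma_1\le\delta^2\mu/2$, and this range of $\gamma_1$ is nonempty for all small $D$. Hypothesis (H2) holds if $\alpha w_0\ge2/\delta$. Hypothesis (H3) allows compactly supported data.

Our first result locates the edge of the colony.

\begin{theorem}[Spreading of the colony]\label{thm1}
For every $\e\in(0,1]$ there are $\delta_*,M>0$ with the following property. If {\rm(H1)--(H3)} hold with $\delta=\delta_*$, then \eqref{sys} has a unique global classical solution that is bounded on bounded time intervals. There is a continuous nondecreasing function $Y$ with $Y(t)/t\to2$ as $t\to\infty$ such that
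\[
\int_x^\infty(y-x)u(y,t)\,dy\le Me^{-\frac34(x-Y(t))}\quad\text{for all }x\in\R,\ t\ge0.
\]
The integral equals $\e/32$ at $x=Y(t)$, and $v\le\frac14$ for $x\ge Y(t)$.
\end{theorem}

The main result describes what the colony leaves behind.

\begin{theorem}[Sequential formation of stripes]\label{thm2}
There is $\rho\in(0,1)$, depending only on $g$, with the following property. For all $\e\in(0,\rho]$ and $\eta\in(0,1)$ there is $\delta_0\in(0,\delta_*]$ such that, if {\rm(H1)--(H3)} hold with $\delta=\delta_0$, then there is an infinite sequence of points $(x_k,t_k)_{k\ge0}$ satisfying, for every $k$:
\begin{itemize}
\item[(1)] {\rm(Spacing)} $\rho\le x_{k+1}-x_k\le1/\rho$ and $\rho\le t_{k+1}-t_k\le1/\rho$. Moreover $x_k-Y(t_k)$ is bounded, so that $x_k/t_k\to2$.
\item[(2)] {\rm(No stripe ahead)} $v(x,t)<1$ whenever $x\ge x_k+\eta$ and $0\le t\le t_{k+1}-\eta$.
\end{itemize}
Furthermore, for every $T_*\ge1$ there is $\delta_1=\delta_1(g,\e,\eta,T_*)\le\delta_0$ such that, if {\rm(H1)} also holds with $\delta=\delta_1$, then for every $k$:
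\begin{itemize}
\item[(3)] {\rm(Stripe)} For $\eta\le t-t_k\le T_*$,
\[
\int_{x_k-\eta}^{x_k+\eta}u(x,t)\,dx\ge\rho\min\{t-t_k,1\}.
\]
\item[(4)] {\rm(Gap)} For $1\le t-t_k\le T_*$ and $\eta\le x-x_k\le\rho\sqrt\e$,
\[
v(x,t)<1\qquad\text{and}\qquad\int_t^{t+1}u(x,s)\,ds\le\frac{x-x_k}{\rho\sqrt\e}.
\]
\end{itemize}
\end{theorem}

\begin{remark}\rm
No constant depends on $k$, so a single solution with fixed smooth coefficients produces infinitely many stripes. The density is at least of order $1/\eta$ in each stripe, and its time average is at most of order $\eta/\sqrt\e$ next to it. The lifetime $T_*$ may be chosen after the amount of nutrient has been fixed. In the variables of \eqref{orig}, the spacing is of order $\sqrt{\gamma(0)/(\alpha F(w_0))}$, the time lag is of order $1/(\alpha F(w_0))$, and the pattern advances at speed $2\sqrt{\alpha F(w_0)\gamma(0)}$. The same conclusions hold to the left, by reflection.
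\end{remark}

\begin{remark}\label{rule}\rm
The proof also gives the law that places the stripes in the limit $\delta\to0$; see Lemma \ref{nuc} and Proposition \ref{all}. After time $t_k$ one solves
\[
u_t=u_{xx}+u,\quad \e v_t=u-v\quad\text{for }x>x_k,\qquad u(x_k,t)=0.
\]
The next stripe forms at the first point $(x_{k+1},t_{k+1})$ where $v$ returns to the value $1$. This is a rigorous version of the mechanism proposed in \cite{Fu}.
\end{remark}

\noindent{\bf Outline of the proof.} The second primitive of $u$ satisfies a scalar parabolic equation, and this gives estimates near the front that are uniform in time. We then let $\delta\to0$ in windows that follow the front. The limit equations do not say what the motility is where $v=1$, so a whole interval could conceivably remain at the threshold, with no stripe at all. We exclude this in three steps.

First, if the signal reaches the threshold transversally at a nondegenerate maximum, then this point absorbs cells forever and the signal ahead of it drops (Lemma \ref{nuc}). Second, if the logarithmic derivative $u_x/u$ is convex at that moment, then it is convex at the next crossing, and the next crossing is again transversal (Lemmas \ref{class} and \ref{ideal}). Third, this convexity is automatic for limits with an infinite past (Lemma \ref{liou}). The third step prevents errors from accumulating over infinitely many cycles.

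Several tools come from earlier work. Estimate \eqref{dual} is a local form of the duality estimate used in \cite{TW,JSW}, and inequality \eqref{Gam} is taken from the comparison method of Fujie and Jiang \cite{FJ}. Convexity of a logarithmic derivative is the type of condition that appears in the GHS inequality \cite{EMN}, and our monotone ratio arguments belong to the theory of total positivity \cite{Kar}. When $D=0$ and there is no growth, the system reduces to a pseudoparabolic equation, and persistent singularities for equations of that type were found in \cite{BBDU}. Repeated nucleation and its dependence on transversality also arise in the Keller--Rubinow model of Liesegang bands \cite{HHMO,DHO}.

\section{Global existence and preliminaries}
In Sections 2 and 3 the constants $C,c$ may depend on $g$ and $\e$, and $\delta$ is small. Note that (H1) implies $\mu^2\le\delta$.

\begin{lemma}[Global existence]\label{ex}
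Under {\rm(H1)--(H3)}, problem \eqref{sys} has a unique global classical solution that is bounded on bounded time intervals. It is nonnegative, $u>0$ for $t>0$, $(1-\delta n)_+\le a\le1$, and
\begin{equation}\label{mom}
\int_\R e^{\kappa x}u(x,t)\,dx\le e^{(1+\kappa^2)t}\int_\R e^{\kappa x}u_0\,dx\qquad\text{for all }\kappa\in\R.
\end{equation}
\end{lemma}
\begin{proof}
The usual fixed point argument gives a unique local solution, which can be continued while $u$ stays bounded. The maximum principle gives the signs and $0\le w\le w_0$, and then (H2) gives the bounds on $a$. Testing the first equation and using $\gamma,a\le1$ gives \eqref{mom}. By \eqref{mom} with $\kappa=0$ and heat kernel estimates, $\|v\|_{L^\infty}$ and $\|v_x\|_{L^2}$ are bounded on bounded time intervals. The local maximum estimate of \cite[Chapter III]{LSU}, applied to $u_t=(\gamma(v)u_x+\gamma'(v)v_xu)_x+au$, then bounds $u$.
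\end{proof}

Let $G_\tau$ be the heat kernel on $\R$. Let $\mathcal L=\e\partial_t-\mu^2\partial_x^2+1$, and let
\[
\K f(t)=\frac1\e\int_0^te^{-s/\e}\,G_{\mu^2s/\e}*f(t-s)\,ds
\]
be its inverse with zero initial data, so that $v=\K u$. We set
\[
p=\gamma(v)u,\qquad q=\K p,\qquad P=\int_0^tp\,ds,\qquad U(x,t)=\int_x^\infty(y-x)u(y,t)\,dy.
\]
Then $0\le q\le v$, and
\begin{equation}\label{Ueq}
U_t=p+\bar aU=\gamma(v)U_{xx}+\bar aU,\qquad \bar a=\frac1U\int_x^\infty(y-x)au\,dy\in[0,1].
\end{equation}
In particular $U$ is nondecreasing in $t$, and $P\le U$. Put $\Gamma(s)=\int_0^s\gamma$. Since $\gamma'\le0$,
\begin{equation}\label{Gam}
p\le\e\,\Gamma(v)_t-\mu^2\Gamma(v)_{xx}+v\gamma(v)\le\mathcal L\,\Gamma(v),\qquad\text{and hence}\qquad q\le\Gamma(v).
\end{equation}
From now on $\beta=\frac34$.

\begin{lemma}\label{loc}
Suppose that $U(x,t_*)\le\M(x):=Me^{-\beta(x-x_*)}$ on $\R$. Then for $t\le t_*$ and $x\in\R$,
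\begin{gather}
\mu v+\|v\|_{L^1(x,x+1)}+\mu^{3/2}\big\||v_x|+|q_x|\big\|_{L^2(x,x+1)}+|U_x|+|P_x|\le C\M(x),\label{loc1}\\
|\e q-P+\K P|\le C\mu\M(x),\label{loc2}\\
\int_0^{t_*}\!\!\int_x^{x+1}\gamma(v)u^2\le C\M(x)^2.\label{dual}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{Ueq}, each of the functions $u(\cdot,t)$, $u_0$ and $\int_0^tau$ has mass at most $U(x-1,t_*)\le C\M(x)$ on $(x,\infty)$. This bounds $U_x$. It also bounds $P_x$, because $P_{xx}=u-u_0-\int_0^tau$. Any $f\ge0$ with this mass bound satisfies
\begin{equation}\label{ker}
\begin{split}
G_\tau*f&\le C(1+\tau^{-1/2})e^{\beta^2\tau}\M,\\
\|G_\tau'*f\|_{L^2(x,x+1)}&\le C(1+\tau^{-3/4})e^{C\tau}\M(x),
\end{split}
\end{equation}
as well as $\|G_\tau*f\|_{L^1(x,x+1)}\le Ce^{\beta^2\tau}\M(x)$. This proves \eqref{loc1}. Since $q=\partial_t\K P$, we have $\e q=P-\K P+\mu^2\K P_{xx}$, and \eqref{loc2} follows.

For \eqref{dual}, let $m=-U_x$, so that $m_t=-p_x+\int_x^\infty au$. For a cutoff function $\varphi$,
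\[
\frac12\frac{d}{dt}\int\varphi m^2+\int\varphi pu=\int\varphi'pm+\int\varphi m\int_x^\infty au.
\]
We integrate in time and use the bounds on $m$, $P$ and $\int_0^tau$.
\end{proof}

The next lemma shows that the immotile phase cannot invade a region where $q$ stays below $1$.

\begin{lemma}\label{inv}
Let $b,h\in(0,1]$ and $M,T>0$. Suppose that $U(x,t_*)\le Me^{-\beta(x-x_*)}$ on $\R$ and that $0\le s\le t_*\le s+T$. Suppose also that, for $|x-x_*|\le h$,
\[
q(x,t)\le1-3b\quad(s\le t\le t_*),\qquad (v-q)(x,s)\le b.
\]
If the constant $\delta$ in {\rm(H1)} is small in terms of $b,h,M,T,\e$, then
\[
(v-q)(x_*,t)\le be^{-(t-s)/\e}+3\delta\qquad\text{for }s\le t\le t_*.
\]
\end{lemma}
\begin{proof}
Take $x_*=0$, and let the constants depend on $b,h,M,T$. Set
\[
E=v-(1+2\delta)q-be^{-(t-s)/\e},\qquad\text{so that}\qquad \mathcal LE=u-(1+2\delta)p.
\]
Where $v\le1-\delta$ we have $\mathcal LE\le0$. Where $v>1-\delta$ and $|x|\le h$ we have $E\ge b$. Thus, on $[-h,h]$, we have $\mathcal LE\le uE_+/b$ and $E(\cdot,s)\le0$.

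Let $\chi$ be $e^{-\kappa|x|}$ times a cutoff function that is supported in $[-h,h]$ and equals $1$ on $[-\frac h2,\frac h2]$. We test with $\chi^2E_+$ and write $H=\chi E_+$. Since $\mu E_+\le C$ by \eqref{loc1},
\[
\frac\e2\frac d{dt}\|H\|_{2}^2+\mu^2\|H_x\|_2^2\le2\mu^2\kappa^2\|H\|_2^2+Ce^{-\kappa h}+\frac1b\|u\|_{L^2(-h,h)}\|H\|_2^{3/2}\|H_x\|_2^{1/2}.
\]
The last term is at most $\mu^2\|H_x\|_2^2+C\mu^{-2/3}\|u\|_{L^2(-h,h)}^{4/3}\|H\|_2^2$. By \eqref{dual} and the bound $\gamma\ge\mu^2/\delta$,
\[
\int_s^{t_*}\|u\|_{L^2(-h,h)}^{4/3}\,dt\le C\delta^{2/3}\mu^{-4/3}.
\]
Gr\"onwall's inequality now gives
\[
\|E_+\|_{L^2(-h/4,h/4)}^2\le C\exp\Big(-\frac{\kappa h}2+\frac{4T\mu^2\kappa^2}\e+\frac{C\delta^{2/3}}{\mu^2}\Big).
\]
With $\kappa=\e h/(16T\mu^2)$ and $\delta$ small, the right-hand side is at most $Ce^{-c/\mu^2}$. Interpolating with $\|E_x\|_{L^2(-h,h)}\le C\mu^{-3/2}$, we get $E(0,t)\le\mu^2\le\delta$, which proves the claim.
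\end{proof}

\section{Spreading of the colony (Proof of Theorem \ref{thm1})}
Let $\vartheta=\e/32$, and define $Y(t)$ by $U(Y(t),t)=\vartheta$. The function $Y$ is continuous and nondecreasing, and $|Y(0)|\le C$.

\begin{proposition}\label{front}
There are $\delta_*,M>0$ such that, for $\delta\le\delta_*$ and all $t\ge0$,
\begin{equation}\label{B}
U+n\le Me^{-\beta(x-Y(t))}\ \text{ on }\R,\qquad v-q\le\tfrac18\ \text{ for }x\ge Y(t).
\end{equation}
On $\{x\ge Y(t)\}$ we also have $q\le\frac18$, and the supremum of $v-q$ over this set tends to $0$ with the constant $\delta$ in {\rm(H1)}. Moreover, for each $\lambda\in[\beta,1)$ there are $C_\lambda,\delta_\lambda>0$, with $\delta_\beta\ge\delta_*$, such that for $\delta\le\delta_\lambda$ and $t\ge s\ge0$,
\begin{gather}
U(x,t)\le C_\lambda e^{-\lambda(x-Y(t))}\quad\text{on }\R,\label{tail}\\
2\lambda(t-s)-C_\lambda\le Y(t)-Y(s)\le(\lambda+\lambda^{-1})(t-s)+C_\lambda.\label{speed}
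\end{gather}
\end{proposition}

We use a continuity argument. Until its conclusion we assume that \eqref{B} holds on an interval $[0,t_*]$ with some $M\ge1$, and we work on this interval. The constants below do not depend on $M$ or $t_*$, provided that $\delta$ is small in terms of $M$ and of the exponent $\lambda$ under consideration.

By \eqref{loc1} there is $h=h(M)\in(0,1]$ such that $U\le2\vartheta$ for $x\ge Y(t)-h$. Then \eqref{loc2} gives
\begin{equation}\label{qsmall}
q\le\tfrac18\ \text{ for }x\ge Y(t)-h,\qquad q\le CMe^{-\beta(x-Y(t))}\ \text{ on }\R.
\end{equation}
Hence $v\le\frac14$ and $u\le2p$ for $x\ge Y(t)$, so that $v\le2q+\K(u\mathbf 1_{x<Y})$. For $x\ge Y(t)+1$ the last term is at most $CMe^{-\beta(x-Y(t))}$, because $G_\tau(y)\le Ce^{C\tau-2|y|}$ when $|y|\ge1$. With (H1) and Lemma \ref{ex}, we obtain
\begin{equation}\label{coef}
|1-\gamma(v)|+|1-\bar a|\le C\delta Me^{-\beta(x-Y(t))}\qquad\text{for }x\ge Y(t).
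\end{equation}

\begin{lemma}\label{low}
For $\lambda\in(0,1)$ and $t\ge s$, we have $Y(t)-Y(s)\ge2\lambda(t-s)-C_\lambda$.
\end{lemma}
\begin{proof}
Let $4\kappa^2=1-\lambda^2$ and $\psi(\xi)=e^{-\lambda\xi}\sin^2(\kappa\xi)$ on $[0,\pi/\kappa]$. Then
\[
\psi''+2\lambda\psi'+\psi=2\kappa^2e^{-\lambda\xi}>0.
\]
The bump $\vartheta\psi(x-Y(s)+\pi/\kappa-2\lambda(t-s))$ lies below $U$ at time $s$. It can touch $U$ only where $U<\vartheta$, that is, where $x>Y(t)$. There it is a strict subsolution of \eqref{Ueq}, by \eqref{coef}. So it stays below $U$, and
\[
U\big(Y(s)+2\lambda(t-s)-\tfrac\pi{2\kappa},\,t\big)\ge\vartheta e^{-\pi/(2\kappa)}.
\]
Since $U_t\ge U/2$ wherever $U\le\vartheta$, the value of $U$ at this position reaches $\vartheta$ within a further time $\pi/\kappa$.
\end{proof}

\begin{lemma}\label{ahead}
For $\lambda\in[\frac12,1)$ and $y\ge0$, we have $U(Y(t)+y,t)\le C_\lambda(1+y)e^{-\lambda y}$.
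\end{lemma}
\begin{proof}
Fix $t'>0$. For $t\le t'$ put $\xi=x-Y(t')-C_\lambda+2\lambda(t'-t)$, with $C_\lambda$ from Lemma \ref{low}. Then $x-Y(t)\ge\xi$. For $\xi>0$ set
\[
\Phi^\pm=\varphi^\pm(\xi)e^{-\lambda\xi+(1-\lambda^2)(t-t')},\qquad\varphi^+=\xi+4,\qquad\varphi^-=\xi-1+e^{-\xi/2}.
\]
We have $(\partial_t-\partial_x^2-1)\Phi^\pm=-\Phi^\pm(\varphi^\pm)''/\varphi^\pm$. Since $\Phi^+$ is convex in $x$, it is a supersolution of \eqref{Ueq}. Since $(\varphi^-)''=\frac14e^{-\xi/2}$ and $\beta>\frac12$, \eqref{coef} shows that $\Phi^-$ is a subsolution. In the variables $(\xi,t)$, the ratios $r^\pm=U/\Phi^\pm$ therefore satisfy
\[
\pm\big(r^\pm_t-\gamma(v)r^\pm_{\xi\xi}-b^\pm r^\pm_\xi\big)\le0
\]
for some locally bounded $b^\pm$.

Consider $r^+(\xi_2,t)-r^-(\xi_1,t)$ on $0<\xi_1\le\xi_2$. It is a subsolution of a parabolic equation in $(\xi_1,\xi_2)$ with no zeroth order term, and it is nonpositive on the diagonal. It tends to $-\infty$ as $\xi_1\to0$ when $t>0$. Also $r^+\to0$ as $\xi_2\to\infty$, by \eqref{mom}. The maximum principle gives, for $\xi\ge1$,
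\[
r^+(\xi,t')\le r^-(1,t')+\sup r^+(\cdot,0).
\]
The first term is bounded because $U\le\vartheta$ at that point. For the second, Lemma \ref{low} with $(1+\lambda)/2$ in place of $\lambda$ shows that $x\ge\xi+(1-\lambda)t'-C$ at time $0$. Since $U(x,0)\le Ce^{-2x}$ and $1-\lambda^2\le2(1-\lambda)$, this term is bounded as well.
\end{proof}

\begin{lemma}\label{behind}
We have $U+n\le Ce^{-\beta(x-Y(t))}$ on $\R$.
\end{lemma}
\begin{proof}
For $x\ge Y(t)$, the bound on $U$ follows from Lemma \ref{ahead} with $\lambda=\frac78$. Let $x\le Y(t)$, and let $\varphi\ge0$ be a smooth function with unit integral supported in $(x-1,x)$. Put
\[
I=\int\varphi U,\qquad J=\int\varphi\Gamma(v),\qquad N=\int_{x-1}^x\Gamma(v).
\]
By \eqref{Ueq} and \eqref{Gam}, $(I-\e J)'\le(I-\e J)+CN$. Hypothesis (H1) gives $\gamma(2)\le\delta$, so $\Gamma(v)\le2+\delta v$.

Let $s\ge0$ be the first time with $Y(s)\ge x-1$. Then $I(s)\le Ce^{\beta(Y(s)-x)}$. By \eqref{loc1}, $N(\sigma)\le Ce^{\beta(Y(\sigma)-x)}$ for $\sigma\ge s$. Lemma \ref{low} with $\lambda=\frac78$ gives
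\begin{equation}\label{lag}
e^{\beta Y(\sigma)}\le Ce^{\beta Y(t)-\frac{21}{16}(t-\sigma)}\qquad(\sigma\le t).
\end{equation}
Since $\frac{21}{16}>1$, integration yields $U(x,t)\le I(t)\le Ce^{\beta(Y(t)-x)}$. The bound on $n$ then follows from Duhamel's formula, \eqref{ker} and \eqref{lag}, because $d\beta^2\le\frac{18}{16}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{front}]
Let $M$ be larger than twice the constant in Lemma \ref{behind}, and so large that \eqref{B} holds strictly at $t=0$. Then the first inequality in \eqref{B} improves by a factor of $2$.

For the second, let $x\ge Y(t)$ and $s=(t-T)_+$, where $T$ is so large that $Y(s)\le Y(t)-1$ whenever $s>0$. By \eqref{qsmall}, Lemma \ref{inv} applies at $x$, with $b=\frac18$ if $s>0$ and with any small $b$ if $s=0$. It gives
\[
(v-q)(x,t)\le\tfrac18e^{-T/\e}+3\delta
\]
once the constant $\delta$ in (H1) is small in terms of $T$. So the second inequality improves too. The quantities in \eqref{B} are continuous, and by \eqref{mom} they decay faster than any exponential as $x\to+\infty$, locally uniformly in time. Hence \eqref{B} holds for all $t$. As $T$ is arbitrary, the claim about $\sup(v-q)$ also follows.

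Lemma \ref{ahead}, used with a larger exponent, and \eqref{B} give \eqref{tail}. The lower bound in \eqref{speed} is Lemma \ref{low}. The upper bound follows from \eqref{tail} by comparison with $e^{-\lambda x+(1+\lambda^2)t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
It remains to show that $Y(t)/t\to2$ for fixed $\delta$. By \eqref{mom}, $Y(t)\le2t+C$.

Let $A>0$. If $K>2+c^2$, a small multiple of one arch of $e^{-Kt}\sin^2(x-ct)$ is a strict subsolution of \eqref{Ueq} where $x\ge Y(t)$. We start it behind $Y(t-1)$ at time $t-1$, and choose $c$ so that its centre arrives at $Y(t)+A$ at time $t$. By \eqref{speed}, $c$ is bounded in terms of $A$. Hence $U(Y(t)+A,t)\ge c_A>0$ for $t\ge1$.

Now repeat the proof of Lemma \ref{low} with the amplitude $c_A$ in place of $\vartheta$. Contact can occur only where $x>Y(t)+A$. By \eqref{coef}, the argument works for any given $\lambda<1$ if $A$ is large. Thus $\liminf Y(t)/t\ge2$.
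\end{proof}

\section{Formation of stripes (Proof of Theorem \ref{thm2})}

\subsection{Sharp-threshold limits and traps}
We extend $U,P,q$ to negative times by their initial values. The {\it view at time $\tau$} of a solution is the triple $(U,P,q)(Y(\tau)+\cdot\,,\tau+\cdot)$. We fix a metric for locally uniform convergence on $\R^2$.

Keep $\e$ fixed. Consider views at times $\tau_j\ge0$ of solutions that satisfy (H1) with $\delta_j\to0$, and (H2), (H3) with $\delta_*$. By Lemma \ref{loc} and Proposition \ref{front}, the functions $U_j,P_j$ are locally bounded and locally Lipschitz in $x$, uniformly in $j$. Their time derivatives are bounded in $L^2_{loc}$. Hence a subsequence converges locally uniformly, and then so does $q_j$, by \eqref{loc2}. We may assume that $-\tau_j\to t^\circ\in[-\infty,0]$.

We call the result a {\it limit}. It is {\it ancient} if $t^\circ=-\infty$. It is {\it full} if (H2) and (H3) also hold with $\delta_j\to0$. The full limits form a compact set, which is invariant under taking views at times $\tau\ge t^\circ$.

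In a limit, $u(t)=U_{xx}(t)$ is a nonnegative measure that depends weakly continuously on $t$, and $p=P_t\in L^2_{loc}$. Write $\K_0f(t)=\e^{-1}\int_{t^\circ}^te^{-(t-s)/\e}f(s)\,ds$. For $t>t^\circ$ we have $u_j(t)\rightharpoonup u(t)$, $v_j(t)\rightharpoonup v(t)$, and
\begin{equation}\label{lim}
p_{xx}\le u_t\le p_{xx}+u,\qquad0\le p\le u,\qquad v=\K_0u,\qquad q=\K_0p\le1.
\end{equation}
The last inequality follows from \eqref{Gam}, \eqref{loc1} and (H1). At a fixed $x$, we read $p\,ds$ as the Stieltjes measure $P(x,ds)$. The bounds on $U,q,Y$ in Proposition \ref{front} pass to the limit.

In a full limit, \eqref{tail} and \eqref{speed} hold for every $\lambda\in[\beta,1)$, and
\[
U_t=p+U,\qquad u_t=p_{xx}+u.
\]
If a full limit is not ancient, then $u(t^\circ)$ is a translate of $g$.

We introduce two closed sets:
\begin{align*}
Z&=\{(x,t):\ q(x,s)=1\text{ for some }s\le t\},\\
\T(t)&=\{x:\ P(x,s)=P(x,t)\text{ for all }s\ge t\}.
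\end{align*}
The points of $\T(t)$ are called {\it traps}.

\begin{lemma}\label{pure}
On the complement of $Z$ we have $v_j\to q$ locally uniformly, $v=q$ and $p=u$.
\end{lemma}
\begin{proof}
If $(x,t)\notin Z$, then $q\le1-4b$ on $[x-2h,x+2h]\times(-\infty,t+h]$ for some $h>0$ and all small $b>0$. Choose $s$ to be the initial time, or so negative that the interval lies to the right of $Y_j(s)$. By Proposition \ref{front}, $v_j-q_j\le b$ there at time $s$ for large $j$. Lemma \ref{inv} then shows that $v_j-q_j\to0$ uniformly near $(x,t)$. Consequently $\gamma_j(v_j)\to1$ there.
\end{proof}

For a measure $\nu$ we use the averages
\[
\nu_h(x)=h^{-2}\int(h-|y-x|)_+\,\nu(dy).
\]
Let $Q\ge0$ be continuous, with $Q''$ a Radon measure. At a zero $x$ of $Q$ we have $(Q'')_h(x)=h^{-2}(Q(x+h)+Q(x-h))\ge0$. By differentiation of measures, $Q''\ge0$ on $\{Q=0\}$. For $t\ge s$ we apply this to $P(t)-P(s)$ and to $q(t)-e^{-(t-s)/\e}q(s)$. This gives
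\begin{gather}
u_h(x,t)\ge u_h(x,s)\qquad\text{if }P(x,t)=P(x,s),\label{mono1}\\
u(t)\ge u(s),\qquad q_{xx}(t)\ge e^{-(t-s)/\e}q_{xx}(s)\qquad\text{as measures on }\T(s).\label{mono2}
\end{gather}

\begin{lemma}\label{short}
If $\limsup_{h\to0}v_h(x,t_1)>\kappa>1$, then $P(x,\cdot)$ is constant on $[t_1,t_1+\e\log\kappa]$.
\end{lemma}
\begin{proof}
For $t>t_1$ we have
\[
v_j\ge\underline v_j:=e^{-(t-t_1)/\e}G_{\mu_j^2(t-t_1)/\e}*v_j(t_1).
\]
Fix $t_3\in(t_1,t_1+\e\log\kappa)$, and let $t_2=t_3-2\sigma$ with $\sigma>0$ small. Since $\underline v_j(t_2)\rightharpoonup e^{-(t_2-t_1)/\e}v(t_1)$, there are $y_j\to x$ with $\underline v_j(y_j,t_2)\ge\kappa e^{-(t_2-t_1)/\e}$.

Every positive solution $H$ of the heat equation on $\R\times(0,\infty)$ satisfies the Harnack inequality \cite{LY}
\[
H(y',\tau')\ge H(y,\tau)\sqrt{\tau/\tau'}\,e^{-|y'-y|^2/(4(\tau'-\tau))}\qquad(\tau'>\tau).
\]
For $\sigma$ small, it follows that $v_j\ge1+c$ on $\{|y-y_j|\le\sigma\mu_j,\ |t-t_3|\le\sigma\}$, with $c>0$ independent of $j$. On this set, (H1) and \eqref{loc1} give $0\le\Gamma(v_j)-\Gamma(1)\le\delta_j$ and $v_j\gamma(v_j)\le C\delta_j$.

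We test the first inequality of \eqref{Gam} with $\mu_j^{-1}\varphi((y-y_j)/\mu_j)\chi(t)$. Here $\varphi,\chi\ge0$ are smooth, $\int\varphi=1$, and the product is supported in the set above. The right-hand side is $O(\delta_j)$, and the left-hand side tends to $\int\chi(t)P(x,dt)$. So $P(x,\cdot)$ is constant near $t_3$.
\end{proof}

\begin{lemma}\label{trap}
For every $t\ge t^\circ$ we have $v(t)\le dx$ on $\R\setminus\T(t)$.
\end{lemma}
\begin{proof}
Let $I$ be a bounded open interval on which $v(t_0)\le dx$ fails. We show that $I$ meets $\T(t_0)$. If $v(t_0)$ has a singular part in $I$, then $v_h(x,t_0)\to\infty$ for some $x\in I$, and Lemma \ref{short} applies with every $\kappa$.

Otherwise, consider the measure $\nu=\e^{-1}e^{t/\e}u(t)\,dt$ on $I\times(t^\circ,t_0)$. Its marginal in $x$ is $e^{t_0/\e}v(t_0)$, so it disintegrates as $\nu_x(dt)\,dx$. Set
\[
V(x,t)=e^{-t/\e}\nu_x((t^\circ,t]).
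\]
This function is right-continuous in $t$, and $V(\cdot,t)$ is a density of $v(t)$. After discarding a null set of $x$, we have $v_h(x,t)\to V(x,t)$ for all rational $t$. We also have $V(x,t)\le1$ for $t$ near $t^\circ$; in the ancient case this follows from Lemma \ref{pure}. Let $\Sigma=\{V>1\}$.

Suppose that $u(t)\le dx$ on $\{x:(x,t)\in\Sigma\}$ for almost every $t$. Then for almost every $x$ we have $\nu_x\le\e^{-1}e^{t/\e}dt$ on $\{t:V(x,t)>1\}$. So $V(x,\cdot)$ can neither jump above $1$ nor increase while it is above $1$. Hence $V\le1$, contrary to the choice of $I$.

By differentiation of measures, there are therefore $(x,t_1)\in\Sigma$ and $\kappa>1$ with $\liminf_hu_h(x,t_1)>\kappa$. Decreasing $\kappa$, we may assume that $V(x,\cdot)>\kappa$ on some $[t_1,t_2]$, where $t_2\in(t_1,t_0)$ is rational. By Lemma \ref{short} at rational times, $P(x,\cdot)$ is constant on $[t_1,t_2]$.

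As long as $P(x,\cdot)$ remains constant, \eqref{mono1} gives $\liminf_hu_h(x,t)>\kappa$. The equation $\e\partial_tv_h=u_h-v_h$ then gives $\liminf_hv_h(x,t)>\kappa$ for $t\ge t_2$. Lemma \ref{short} extends the interval of constancy by $\e\log\kappa$, and this can be repeated indefinitely. So $x\in\T(t_0)$.
\end{proof}

\begin{lemma}\label{lip}
For every $t\ge t^\circ$ we have $|q_x(\cdot,t)|\le3/\sqrt\e$ and $u(t)\ge v(t)-4\,dx$.
\end{lemma}
\begin{proof}
Applying $\e\K_0$ to the first relation in \eqref{lim}, and using $0\le u_0\le2$, gives
\begin{equation}\label{qxx}
-2v-2\le\e q_{xx}\le u-v.
\end{equation}
Since $0\le q\le1$, both claims follow once we show that $\e q_{xx}(t)\ge-4$. Off $\T(t)$ this follows from \eqref{qxx} and Lemma \ref{trap}.

To treat $\T(t)$, we work in a bounded interval. Take a partition $s_0<\dots<s_N=t$ such that $v(s_0)\le dx$ on that interval. On $\T(s_0)$ the claim follows from \eqref{mono2} and \eqref{qxx}. On $A_i=\T(s_i)\setminus\T(s_{i-1})$, the same inequalities and Lemma \ref{trap} give
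\[
\e q_{xx}(t)\ge-2v(s_i)-2\ge-4-\frac2\e\int_{s_{i-1}}^{s_i}u(s)\,ds.
\]
Let $B_s$ be the set of points that first become traps at time $s$. As the mesh tends to zero,
\[
\limsup\sum_i\int_{s_{i-1}}^{s_i}u(s)(A_i)\,ds\le\int_{s_0}^tu(s)(B_s)\,ds\le\int_{s_0}^tu(t)(B_s)\,ds,
\]
where the second step uses \eqref{mono2}. The sets $B_s$ are disjoint, so the last integrand vanishes for all but countably many $s$.
\end{proof}

\subsection{The heat equation on a half-line}
Let
\[
S_tf(y)=\int_0^\infty\big(G_t(y-y')-G_t(y+y')\big)f(y')\,dy'
\]
be the Dirichlet heat semigroup on $(0,\infty)$. Its kernel is a multiple of $e^{-(y^2+y'^2)/4t}\sinh(yy'/2t)$. Hence
\begin{equation}\label{sinh}
e^{y^2/4t}S_tf(y)/y\quad\text{is nondecreasing in $y$ whenever }f\ge0.
\end{equation}
We write $z[f]=f'/f$. Let $\G$ be the class of bounded positive $C^1$ functions $f$ on $(0,\infty)$ for which $z[f]$ is convex. For such $f$, boundedness forces $z[f]$ to be nonincreasing, so $f$ is log-concave.

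\begin{lemma}\label{class}
Let $f$ be a bounded positive $C^1$ function on $(0,\infty)$.

{\rm(i)} If $f\in\G$, then $S_tf\in\G$.

{\rm(ii)} If $H$ is an exponential or a Gaussian and $f/H$ is nondecreasing, then so is $S_tf/(G_t*H)$.

{\rm(iii)} If $\underline f\in\G$, and $\zeta=z[f]-z[\underline f]$ is nonnegative and bounded, then
\[
0\le z[S_tf]-z[S_t\underline f]\le\frac{S_t(\zeta f)}{S_tf}.
\]
\end{lemma}
\begin{proof}
By the Brownian representation, $S_tf$ is the pointwise limit of $2^N$ iterations of the map $f\mapsto G_\tau*(f\mathbf 1_{y>0})$ with $\tau=2^{-N}t$. So it suffices to study this map. Let $\pi_x^f$ be the probability density proportional to $G_\tau(x-y)f(y)\mathbf 1_{y>0}$.

(i) The third derivative of $\log G_\tau*(f\mathbf 1_{y>0})$ at $x$ is a positive multiple of the third central moment of $\pi=\pi_x^f$. Let $m$ be the mean of $\pi$. Since $(\log\pi)'$ is convex, the function $\log\pi(m+s)-\log\pi(m-s)$ is convex on $[0,m)$, and it vanishes at $0$. So for some $s_0$ the difference $\pi(m+s)-\pi(m-s)$ is nonpositive on $(0,s_0)$ and nonnegative on $(s_0,\infty)$. Therefore
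\[
\int(y-m)^3\pi\,dy=\int_0^\infty s(s^2-s_0^2)\big(\pi(m+s)-\pi(m-s)\big)\,ds\ge0.
\]
The sign of the third differences of the logarithm survives the pointwise limit.

(ii) The new ratio is the average of the nondecreasing function $f\mathbf 1_{y>0}/H$ against the density proportional to $G_\tau(x-y)H(y)$. These densities increase with $x$ in the likelihood ratio order, so the average is nondecreasing in $x$.

(iii) Let $\varrho=f/\underline f$ and $\pi_x=\pi_x^{\underline f}$. The new ratio is $\varrho^+(x)=\int\varrho\pi_x$, and it is nondecreasing as in (ii). Since $\underline f$ is log-concave, $\pi_{x+h}(\cdot+h)$ lies below $\pi_x$ in the likelihood ratio order for $h>0$. With $D_h\varrho=\varrho(\cdot+h)-\varrho$, this gives $0\le D_h\varrho^+(x)\le\int(D_h\varrho)\pi_x$. By iteration,
\[
0\le S_t\underline f\cdot D_h\big(S_tf/S_t\underline f\big)\le S_t(\underline fD_h\varrho).
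\]
We divide by $hS_tf$ and let $h\to0$.
\end{proof}

\begin{lemma}\label{line}
Let $\lambda\ge0$ and $\xi=x-x'-2\lambda(t-t')$. Let $u>0$ solve $u_t=u_{xx}+u$ for $\xi\ge0$ and $t^\circ<t\le t'$, with $e^{\lambda\xi}u$ continuous and bounded on bounded time intervals. If $t^\circ>-\infty$, assume that $e^{\lambda\xi}u$ is nonincreasing in $\xi$ at time $t^\circ$. Then
\[
\frac{u_x}u(x,t')\le-\lambda+\frac1{x-x'}\qquad\text{for }x>x'.
\]
\end{lemma}
\begin{proof}
Take $t'=0$. The function $H=e^{\lambda\xi-(1-\lambda^2)t}u$ solves the heat equation in $(\xi,t)$, and we must show that $H(\xi,0)/\xi$ is nonincreasing. For $s<0$ write $H(\cdot,0)=H_1+H_2$, where $H_2=S_{|s|}H(\cdot,s)$ and
\[
H_1(\xi)=\int_s^0\frac{\xi\,e^{-\xi^2/4|\sigma|}}{2\sqrt\pi|\sigma|^{3/2}}H(0,\sigma)\,d\sigma.
\]
Clearly $H_1/\xi$ is nonincreasing. If $t^\circ$ is finite, take $s=t^\circ$. Then $H_2/\xi$ is the heat flow in $\R^3$ of a radially nonincreasing function, so it is nonincreasing too. If $t^\circ=-\infty$, then \eqref{sinh} gives $H_2(\xi)/\xi\le e^{A^2/4|s|}H(A,0)/A$ for $A\ge\xi$. Letting $s\to-\infty$ and then $A\to\infty$ shows that $H_2\to0$.
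\end{proof}

\begin{lemma}\label{drop}
For each $r\in(0,1)$ there is $\tau(r)>0$ with the following property. Let $\e\le\tau(r)$, and let $\phi$ be bounded on bounded time intervals and satisfy
\[
\phi_t\le\phi_{yy}+\phi+1\ \ (y>0),\qquad\phi(0,t)\le e^{-t/\e},\qquad\phi(y,0)\le1-r\min\{y,1\}^2.
\]
Then $\phi\le1-t$ for $0<t\le\tau(r)$.
\end{lemma}
\begin{proof}
For $t\le\frac12$ we have $\phi\le3$, so $1+4t-\phi$ is a supersolution of the heat equation. Thus
\[
1+4t-\phi\ge\tfrac r2\operatorname{erf}(y/\sqrt t)\min\{y,1\}^2+(1-e^{-t/2\e})\operatorname{erfc}(y/\sqrt{2t}).
\]
If $y^2\ge15t/r$ and $t\le r/15$, the first term is at least $5t$. If $y^2\le15t/r$, the second term is at least $c(r)\min\{t/\e,1\}$. This is at least $5t$ when $\e$ and $t$ are small.
\end{proof}

The next lemma is the source of transversality.

\begin{lemma}\label{ideal}
Let $K\ge1$ and $f\in\G\cap C^2([0,\infty))$, with
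\[
f(0)=1,\qquad f'(0)=0,\qquad f''(0)\ge-1,\qquad z[f](K)\le-1/K.
\]
Let $\phi=e^tS_tf$. There are an absolute constant $T_0\ge1$, a constant $c=c(K)>0$, and numbers $T\in[c,T_0]$ and $L\in[\sqrt{2T},1/c]$ such that $\phi(L,T)=1$, $\phi_t(L,T)\ge c$, and
\[
\phi(y,t)\le1-ct(T-t)\quad(0\le t\le T),\qquad\phi(y,T)\le1-c\min\{|y-L|,1\}^2.
\]
\end{lemma}
\begin{proof}
Write $z=z[f]$. By convexity, $-y\le z(y)\le-K^{-2}\min\{y,K\}$. Hence
\[
e^{-y^2/2}\le f\le Ce^{-y/K},\qquad f\le1-c\min\{y,1\}^2.
\]
Let $m(t)=\log\max\phi(\cdot,t)$. By Lemma \ref{drop}, $m<0$ on $(0,c]$. By the lower bound on $f$, the function $m$ has a first positive zero $T$, which is at most an absolute constant $T_0$. On $[0,T_0]$ the function $m$ is bounded below and $\phi\le Ce^{-y/K}$, so all maximum points lie in $[0,C]$. Let $L$ be a maximum point at time $T$. Then \eqref{sinh} gives $L\ge\sqrt{2T}$.

Since $z$ is convex and $z(0)=0$, we have $\log f(y)=\int_0^yz\le\frac12yz(y)$. In other words, $yf'\ge2f\log f$. Let $H=S_tf$. By the scaling invariance of the half-line and Jensen's inequality,
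\[
yH_y+2tH_t=S_t(yf')\ge2S_t(f\log f)\ge2H\log(H/S_t1).
\]
In terms of $\phi$, this reads
\begin{equation}\label{key}
y\phi_y+2t\phi_t\ge2\phi\log\frac{\phi}{\operatorname{erf}(y/2\sqrt t)}.
\end{equation}
At $(L,T)$ we obtain $\phi_t\ge c$. Evaluating \eqref{key} at maximum points shows that $(m/t)'\ge0$ almost everywhere on $(0,T)$, and that $(m/t)'\ge c$ on $(T/2,T)$. Since $m(T)=0$, we get $m(t)\le-ct(T-t)$.

Finally, let $\tilde z=z[\phi(\cdot,T)]$. By Lemma \ref{class} it is convex and nonincreasing, and $\tilde z(L)=0$. The exponential upper bound on $\phi$ gives $\tilde z(L+y_1)\le-1/y_1$ for some $y_1=y_1(K)\ge1$. By convexity, $\tilde z(L+y)/y\le-y_1^{-2}$ for $-L<y\le y_1$, $y\ne0$. Integration gives the last claim.
\end{proof}

\subsection{One nucleation cycle}
In this subsection and the next we consider full limits. We call $(x_*,t_*)$ a {\it nucleation point of size $r\in(0,\frac12)$} if $t_*-t^\circ\ge r$, $q(x_*,t_*)=1$, and
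\begin{itemize}
\item[(N1)] $q<1$ on $[x_*-r,\infty)\times(-\infty,t_*)$;
\item[(N2)] $q(x,t_*)\le1-r\min\{|x-x_*|,1\}^2$ for $x\ge x_*-r$;
\item[(N3)] $q_t(x_*,t_*-)\ge r$.
\end{itemize}
By Lemma \ref{pure}, in the region of (N1) we have $u_t=u_{xx}+u$, $u=q+\e q_t$, and
\begin{equation}\label{qeq}
q_t=q_{xx}+q+\omega,\qquad\omega=\e^{-1}e^{-(t-t^\circ)/\e}u(t^\circ).
\end{equation}
Here $\omega=0$ in the ancient case. Since $0\le q\le1$, all derivatives of $q$ are bounded on $[x_*-\frac34r,\infty)\times[t_*-\frac r2,t_*]$, by constants that do not depend on $\e$.

The {\it profile} $f(y)=u(x_*+y,t_*)$, $y\ge0$, is thus smooth, bounded and positive. It tends to $0$ at infinity by \eqref{tail}. Using \eqref{qeq} and (N3), we get
\begin{equation}\label{prof}
\|f-q(x_*+\cdot,t_*)\|_{C^2}\le C(r)\e,\qquad f''(0)\ge-1-C(r)\e.
\end{equation}
Let $u^D=e^tS_tf$, and let $v^D$ solve $\e v^D_t+v^D=u^D$ with $v^D(y,0)=q(x_*+y,t_*)$. Let $T$ be the first positive time at which $\max v^D(\cdot,t)=1$. If this maximum is attained at a single point $L$, we call $(x_*+L,t_*+T)$ the {\it successor} of $(x_*,t_*)$.

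\begin{lemma}\label{nuc}
Let $(x_*,t_*)$ be a nucleation point of size $r$, and let $\e$ be small in terms of $r$. Then $x_*\in\T(t_*)$, and $v^D\le1-t$ for $0\le t\le\tau(r)$. Moreover
\[
(u,q)(x_*+y,t_*+t)=(u^D,v^D)(y,t)\qquad\text{for }y>0,\ 0\le t\le T.
\]
\end{lemma}
\begin{proof}
Take $(x_*,t_*)=(0,0)$. The function $v^D$ solves \eqref{qeq} for $y>0$, with $\omega\le1$, and $v^D(0,t)=e^{-t/\e}$. So Lemma \ref{drop} gives the bound on $v^D$. In the rest of the proof, constants may depend on $\e$ and on the limit.

\smallskip\noindent{\bf Step 1: a comparison.} Let $J=(y_*,\infty)$ with $-\frac r2\le y_*\le0$. For small $t>0$, let $u^*\ge0$ be a bounded solution of $u^*_t=u^*_{xx}+u^*$ on $J$ with $u^*(0)=u(0)$. Let $v^*$ solve $\e v^*_t+v^*=u^*$ with $v^*(0)=q(0)$. Define the continuous functions
\[
R=\int_0^te^{-s}(u^*-p)\,ds,\qquad W=\frac1\e\int_0^te^{-(1+1/\e)(t-s)}R(s)\,ds,
\]
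and suppose that $R=0$ at $x=y_*$. The equation $u_t=p_{xx}+u$ gives $R_{xx}=e^{-t}(u^*-u)$. Hence, in the sense of distributions,
\begin{equation}\label{RW}
R_t-R_{xx}=e^{-t}(u-p)\ge0,\qquad W_{xx}=e^{-t}(v^*-v),\qquad W_t=e^{-t}(v^*-q).
\end{equation}
The maximum principle gives $0\le R\le Ct$, and so $0\le W\le Ct^2$. Since $W_t=R/\e-(1+1/\e)W$, we conclude that
\begin{equation}\label{qv}
q\le v^*+Ct^2\quad\text{on }J.
\end{equation}

\smallskip\noindent{\bf Step 2: the origin is a trap.} Take $y_*=-\frac r2$, and give $u^*$ the boundary values of $u$ there. For small $t$ the point $(y_*,t)$ lies outside $Z$, so this makes sense and $R(y_*,t)=0$. Near the origin, $v^*$ continues $q$ smoothly across $t=0$, and $v^*_t\ge r/2$.

Let $s>0$ be small. By (N2) and \eqref{qv}, every point of $Z\cap(J\times[0,s])$ satisfies
\[
|x|\le\frac1\kappa:=C_1\sqrt s,\qquad v^*(x,t)\ge1-C_1s^2.
\]
Suppose that $\T(s)$ does not meet $(-2/\kappa,2/\kappa)$. By Lemma \ref{trap}, $v(t)\le dx$ on this interval for all $t\le s$. We claim that on $J\times[0,s]$,
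\[
W<\Psi:=5C_1s^2\kappa^{-2}\big(2+\cos\kappa x+2\kappa^2t\big).
\]
Indeed, $W$ vanishes on the parabolic boundary and at infinity, so otherwise there is a first contact point $(x,t)$. Off $Z$, the function $W$ solves the heat equation by \eqref{RW}, while $\Psi_t>\Psi_{xx}$. So $(x,t)\in Z$. But then, near $x$, we have $W_{xx}(\cdot,t)\ge-2C_1s^2>\Psi_{xx}$. This is impossible at a maximum of $W-\Psi$.

Thus $0\le W\le Cs^3$. On the other hand, $v^*(x,s)\ge1+cs$ for $|x|\le c\sqrt s$. So $W_{xx}(\cdot,s)\ge cs$ there, and $\max W\ge cs^2$. This is a contradiction for small $s$. Hence $\T(s)$ contains a point within $2C_1\sqrt s$ of the origin for every small $s$. Since $P$ is continuous, $0\in\T(0)$.

\smallskip\noindent{\bf Step 3: the solution ahead of the trap.} By Step 2 we may apply Step 1 with $y_*=0$ and $u^*=u^D$. This gives $q\le1-t+Ct^2<1$ for $x\ge0$ and small $t>0$. As long as $q<1$ on $[0,\infty)$, Lemma \ref{pure} gives $p=u$ for $x>0$. Then $R$ solves the heat equation with zero data, so $R=0$ and $(u,q)=(u^D,v^D)$. By continuity, this lasts until $v^D$ reaches $1$.
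\end{proof}

Let $c_0=T_0^{-1/2}$, with $T_0$ from Lemma \ref{ideal}.

\begin{lemma}\label{cycle}
For each $K\ge1$ there is $r_K>0$ with the following property. Let $(x_*,t_*)$ be a nucleation point of size $r$ whose profile satisfies $f\in\G$ and $z[f](K)\le-1/K$. If $\e$ is small in terms of $r$ and $K$, then the successor exists and is a nucleation point of size $r_K$. Moreover $L\ge c_0T$, and for $y\ge0$ and $0\le t\le T$,
\begin{equation}\label{S}
\begin{gathered}
2r_K\le L,T\le1/r_K,\qquad q(x_*+y,t_*+t)\le1-r_Kt(T-t),\\
q(x_*+y,t_*+T)\le1-r_K\min\{|y-L|,1\}^2.
\end{gathered}
\end{equation}
The condition on $z[f](K)$ holds automatically for $K=2/r$.
\end{lemma}
\begin{proof}
By (N2) and \eqref{prof}, $f(1)/f(0)\le1-r/2$. Since $z[f]$ is nonincreasing, the last statement follows.

For the rest, consider any sequence of such nucleation points with $\e\to0$. The profiles have uniformly bounded derivatives and decay exponentially at a uniform rate. By \eqref{prof}, a subsequence converges, uniformly and with derivatives, to a function that satisfies the assumptions of Lemma \ref{ideal}. Let $\phi$ and $(L_\infty,T_\infty)$ be given by that lemma. Then $v^D\to\phi$ uniformly on $[0,\infty)\times[\tau,T_0+1]$ for each $\tau>0$, and smoothly near $(L_\infty,T_\infty)$. For $t\le\tau(r)$ we have $v^D\le1-t$.

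At $(L_\infty,T_\infty)$ we have $\phi_t\ge c(K)$ and $\phi_{yy}\le-2c(K)$. Elsewhere on $[0,\infty)\times(0,T_\infty]$ we have $\phi<1$. Hence $v^D$ first reaches $1$ at a single point $(L,T)$, which converges to $(L_\infty,T_\infty)$. The inequalities of Lemma \ref{ideal} hold for $v^D$ with a smaller constant that depends only on $K$. Near $(L,T)$ this follows from smooth convergence, and elsewhere from uniform convergence and the bound for $t\le\tau(r)$. Also $L_\infty\ge\sqrt2\,c_0T_\infty$. By Lemma \ref{nuc}, all the claims hold far enough along the subsequence, which proves the lemma.
\end{proof}

\subsection{Chains of nucleation points}
A {\it chain} is a sequence $(x_k,t_k)$ of nucleation points of a common size, each the successor of the one before. We write $f_k$ for the profiles, $z_k=z[f_k]$, and $L_k,T_k$ for the increments. We take $\e$ small enough for Lemma \ref{nuc} to apply. Then
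\[
f_{k+1}=e^{T_k}S_{T_k}f_k(L_k+\cdot).
\]
Ahead of the chain, both $u$ and $U$ solve $u_t=u_{xx}+u$. So \eqref{tail} and interior estimates give the boundedness needed in Lemma \ref{line}, for every $\lambda\in[0,1)$.

\begin{lemma}\label{liou}
Suppose that an ancient full limit has a chain $(x_k,t_k)_{k\le0}$. Assume that $L_k$ and $T_k$ are bounded above and away from zero, and that $Y(t_k)-x_k$ is bounded. Then $f_k\in\G$ for all $k$.
\end{lemma}
\begin{proof}
Let $j<k$. By \eqref{sinh} and Lemma \ref{class}(ii), the ratio $f_k(y)/G_{t_k-t_j}(y+x_k-x_j)$ is nondecreasing. Hence
\[
z_k(y)\ge-\frac{y+x_k-x_j}{2(t_k-t_j)}.
\]
Letting $j\to-\infty$ and using the upper bound in \eqref{speed}, we get $z_k\ge-1$.

Lemma \ref{line}, with $\lambda=0$ and $x'=\frac12(x_{k-1}+x_k)$, shows that $z_k\le C$. By the lower bound in \eqref{speed}, the same lemma also applies with any $\lambda<1$ and $x'=x_k+C_\lambda$. So for each $\sigma>0$ there is $A$, independent of $k$, such that
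\begin{equation}\label{far}
z_k(y)\le-1+\sigma\qquad\text{for }y\ge A.
\end{equation}

Fix $j$, and define $\underline f_j=e^{-y}$ and $\underline f_{k+1}=S_{T_k}\underline f_k(L_k+\cdot)$ for $k\ge j$. By Lemma \ref{class}, we have $\underline f_k\in\G$ and $z[\underline f_k]\ge-1$. The differences $\zeta_k=z_k-z[\underline f_k]$ satisfy
\[
0\le\zeta_j\le C,\qquad0\le\zeta_{k+1}\le\frac{S_{T_k}(\zeta_kf_k)}{S_{T_k}f_k}(L_k+\cdot).
\]
By \eqref{far}, $\zeta_k\le\sigma$ on $[A,\infty)$.

The last quotient is an average of $\zeta_k$, and it gives a weight of at least $c_A>0$ to $[A,A+1]$. To see this, let $y'\le A\le y''\le A+1$. Then $f_k(y'')\ge e^{-A-1}f_k(y')$, because $z_k\ge-1$. Also, the kernel of $S_{T_k}$ at $(y,y'')$ is at least $e^{-(A+1)^2/4T_k}$ times its value at $(y,y')$. It follows that
\[
\sup(\zeta_k-\sigma)_+\le C(1-c_A)^{k-j}.
\]
Letting $j\to-\infty$ and then $\sigma\to0$, we see that $z_k$ is a uniform limit of convex functions.
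\end{proof}

Next we consider a full limit that is not ancient, translated so that $t^\circ=0$ and $u(0)=g$. By \eqref{mom}, $q\to0$ as $|x|\to\infty$, locally uniformly in time. Until $q$ first reaches $1$, Lemma \ref{pure} gives $u=e^tG_t*g$. So $q=\K_0u$ is even and decreasing in $|x|$. The function
\[
u(0,t)=g_0e^t(1+4g_1t)^{-1/2}
\]
is log-convex and starts below $1$, so it crosses $1$ once, with positive slope. As $\e\to0$ we have $q\to u$ smoothly for positive times. Hence, for small $\e$, the first point $(0,t_0)$ with $q=1$ is a nucleation point, with size bounded below and $t_0$ bounded above in terms of $g$. Its profile is a half Gaussian, which belongs to $\G$. We call it the {\it first nucleation point}.

\begin{lemma}\label{steep}
There is $K_0=K_0(g)$ with the following property. Consider a chain ending at $(x_k,t_k)$ that either is infinite in the past or starts at the first nucleation point. If $L_j\ge c_0T_j$ for all $j<k$, then $z_k(K_0)\le-1/K_0$.
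\end{lemma}
\begin{proof}
For $A\ge1$ and $t\le t_k$, the line $x=x_k+A+c_0(t-t_k)$ stays at distance at least $1$ ahead of the last nucleation point. In the non-ancient case it starts to the right of $A-c_0t_0$. We choose $A=A(g)$ so that $e^{c_0x/2}g(x)$ is decreasing there. Lemma \ref{line} gives $z_k(y)\le-c_0/2+1/(y-A)$, so we can take $K_0=A+4/c_0$.
\end{proof}

Let $r_0=r_0(g)$ be at most $r_{K_0}$ and at most the size of the first nucleation point. We call a full limit {\it striped} if it has a chain with the following properties:
\begin{itemize}
\item it is indexed by $\mathbb Z$ in the ancient case, and by $k\ge0$, starting at the first nucleation point, otherwise;
\item every point has size $r_0$, and $f_k\in\G$ with $z_k(K_0)\le-1/K_0$;
\item \eqref{S} holds at every step, with $r_0$ in place of $r_K$.
\end{itemize}
Let $\mathcal S$ be the set of striped limits. In a striped limit $f_k\le Ce^{-y/K_0}$, and $q\le\frac18$ for $x\ge Y(t)$. Hence
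\begin{equation}\label{Cstar}
0\le Y(t_k)-x_k\le C_*=C_*(g,\e).
\end{equation}

From now on $\e$ is fixed. We take it so small, in terms of $g$, that the preceding results apply with $r=r_0/2$ and $K\in\{K_0,4/r_0\}$.

\begin{lemma}\label{closure}
{\rm(i)} Every full limit that is not ancient is striped.

{\rm(ii)} An ancient full limit is striped if it has a chain of size $r_0/2$ as in Lemma \ref{liou}.
\end{lemma}
\begin{proof}
For (i), we start at the first nucleation point and apply Lemmas \ref{steep}, \ref{cycle} and \ref{class}(i) inductively.

For (ii), Lemma \ref{liou} gives $f_k\in\G$. Lemma \ref{cycle} with $K=4/r_0$ then gives $L_k\ge c_0T_k$, so Lemma \ref{steep} gives $z_k(K_0)\le-1/K_0$. Lemma \ref{cycle} with $K=K_0$ now improves the size to $r_0$ and gives \eqref{S}. We continue the chain forward as in (i).
\end{proof}

\subsection{Return to fixed parameters}
We first show that the striped limits are isolated among all full limits.

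\begin{lemma}\label{open}
There is $\sigma_0>0$ such that an ancient full limit is striped whenever all its views at times $\tau\le0$ lie within $\sigma_0$ of $\mathcal S$.
\end{lemma}
\begin{proof}
Consider ancient full limits $q^i$ whose distance to $\mathcal S$ tends to zero. Along a subsequence, they and the nearby striped limits converge to the same ancient full limit $q^\infty$. By \eqref{Cstar}, we may assume after renumbering that the chains of the striped limits converge to points $(x_k,t_k)$, $k\in\mathbb Z$. The inequalities \eqref{S} pass to the limit. So on $[x_k,\infty)\times(-\infty,t_{k+1}]$ we have $q^\infty=1$ only at $(x_k,t_k)$ and $(x_{k+1},t_{k+1})$. By the uniform derivative bounds, these are nucleation points of $q^\infty$ of size $r_0$. Since $q\le\frac18$ ahead of $Y$, only bounded parts of such regions matter.

Fix $k$, and let $t_k^i$ be the first time at which $q^i$ reaches $1$ on $[x_k-r_0,\infty)$. Then $\liminf t_k^i\ge t_k$. Up to time $t_k^i$ the function $q^i$ solves \eqref{qeq} in this region, so its derivatives are uniformly bounded near $x_k$. In particular $q^i_t\ge r_0/2$ in a fixed neighbourhood of $(x_k,t_k)$, as long as $t\le t_k^i$. This forces $t_k^i\to t_k$. Moreover $q^i(\cdot,t_k^i)\to q^\infty(\cdot,t_k)$ locally uniformly, and in $C^2$ near $x_k$. Hence for large $i$ there is a nucleation point $(x_k^i,t_k^i)$ of $q^i$ of size $r_0/2$, and it converges to $(x_k,t_k)$.

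By Lemma \ref{nuc}, $q^i<1$ on $[x_k^i,\infty)$ for $0<t-t_k^i\le\tau(r_0/2)$. After that time, convergence to $q^\infty$ shows that $q^i$ can next reach $1$ there only near $(x_{k+1},t_{k+1})$. So $(x_{k+1}^i,t_{k+1}^i)$ is the successor of $(x_k^i,t_k^i)$. By (N1) and (N2), $q^i$ has no other nucleation point with time in $[t_k^i,t_{k+1}^i]$.

We conclude that, for $\sigma_0$ small, every ancient full limit within $\sigma_0$ of $\mathcal S$ has two properties. First, it has a nucleation point at a negative time. Second, any nucleation point $(x,0)$ of it has size $r_0/2$, satisfies $|Y(0)-x|\le C_*+1$, and is the successor of another one, with increments in $[r_0,2/r_0]$. Applying the second property to successive views, we obtain a chain that is infinite in the past. Lemma \ref{closure}(ii) completes the proof.
\end{proof}

\begin{proposition}\label{all}
For every $\sigma>0$ there is $\delta>0$ such that, under {\rm(H1)--(H3)}, the views of the solution at all times $\tau\ge0$ lie within $\sigma$ of $\mathcal S$. Moreover, every full limit is striped.
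\end{proposition}
\begin{proof}
We may assume $\sigma\le\sigma_0$. Suppose that the first claim fails along a sequence $\delta_j\to0$. By Lemma \ref{closure}(i), the distance at $\tau=0$ tends to zero. The view depends continuously on $\tau$, so there is a first time $\tau_j$ at which the distance equals $\sigma$. A subsequence of these views converges to a full limit at distance $\sigma$ from $\mathcal S$. This limit is striped, by Lemma \ref{closure}(i) if it is not ancient and by Lemma \ref{open} if it is. That is a contradiction. The second claim follows from the first and the same two lemmas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Below, $o(1)$ denotes quantities that tend to zero with $\delta_0$, uniformly in time.

\smallskip\noindent{\bf Step 1: the points $(x_k,t_k)$.} For each $\tau$, choose a striped limit at distance $o(1)$ from the view at time $\tau$. Translate it back to the original coordinates and call it $\Sigma_\tau$. The first paragraph of the proof of Lemma \ref{open} also shows that nearby striped limits have nearby nucleation points on bounded sets.

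Let $(x_0,t_0)$ be the first nucleation point of a full limit that starts from $g$ at time $0$. Then $\Sigma_{t_0}$ has a nucleation point within $o(1)$ of $(x_0,t_0)$. Suppose that $\Sigma_{t_k}$ has a nucleation point within $o(1)$ of $(x_k,t_k)$, and let $(x_{k+1},t_{k+1})$ be its successor. On bounded neighbourhoods of this point, both $\Sigma_{t_k}$ and $\Sigma_{t_{k+1}}$ are within $o(1)$ of the solution. So $\Sigma_{t_{k+1}}$ has a nucleation point within $o(1)$ of $(x_{k+1},t_{k+1})$, and this error does not depend on the earlier ones. The construction therefore continues indefinitely. Statement (1) follows from \eqref{S}, \eqref{Cstar} and Theorem \ref{thm1}.

\smallskip\noindent{\bf Step 2: statement (2).} Suppose that (2) fails along a sequence with $\delta_0\to0$, and translate by $(x_k,t_k)$. By \eqref{S}, the limit of the region $\{x\ge x_k+\eta,\ t\le t_{k+1}-\eta\}$ does not meet $Z$. Its part with $x\le Y(t)$ is bounded, and there Lemma \ref{pure} gives $v_j<1$ for large $j$. On the rest, $v_j\le\frac14$. This is a contradiction.

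\smallskip\noindent{\bf Step 3: mass in a striped limit.} Consider a striped limit with a nucleation point at the origin, and put $s=r_0$. We have
\[
e^{-t}u(t)=u(0)+Q_{xx},\qquad Q=\int_0^te^{-t'}p\,dt'\ge0,\qquad Q(0,t)=0.
\]
By Lemma \ref{nuc}, for $t\le s$ the measure $u(t)$ has an atom at $0$ of mass at least
\[
Q_x(0+,t)=\int_0^t(S_{t'}f)'(0)\,dt'.
\]
This is at least $ct$, since $f\in\G$ and \eqref{prof} bound $f$ from below on $(0,1)$. By \eqref{mono2}, the atom does not shrink later. So there are $c_1,c_2>0$, depending only on $g$, such that
\[
u(t)(\{0\})\ge2c_1\min\{t,1\}\quad(t>0),\qquad v(s)(\{0\})\ge3c_2.
\]
Also, \eqref{S} gives $q(x,s)\le1-r_0^3$ for $x\ge0$.

\smallskip\noindent{\bf Step 4: statements (3) and (4).} Let $\eta'=\min\{\eta/2,c_2/10\}$ and $I=(-\eta',\eta')$. Take any sequence of solutions that satisfy (H2), (H3) with $\delta_0$ and (H1) with $\delta_j\to0$, together with any indices $k_j$. Translate by $(x_{k_j},t_{k_j})$ and pass to a limit, which need not be full. It lies within $o(1)$ of a striped limit as in Step 3. By Proposition \ref{all} the set $\mathcal S$ is compact. So we can fix $\delta_0=\delta_0(g,\e,\eta)$ such that every limit of this kind satisfies
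\begin{gather*}
u(t)(I)\ge c_1t\quad(\eta\le t\le1),\qquad v(s)(I)\ge2c_2,\\
q(\cdot,s)\le1-\tfrac12r_0^3\ \text{ on }[0,1],\qquad q<1\ \text{ on }[\eta,1]\times(-\infty,s].
\end{gather*}
By Lemma \ref{trap}, $v(s)(I\cap\T(s))\ge2c_2-2\eta'$. Lemma \ref{lip} and \eqref{mono2} then give
\[
u(t)(I)\ge u(s)(I\cap\T(s))\ge2c_2-10\eta'\ge c_2\qquad\text{for all }t\ge s.
\]
Since $U_j\to U$ locally uniformly, (3) holds for large $j$, provided that $\rho<\min\{c_1,c_2\}$.

Now pick $x^*\in I\cap\T(s)$, and let $\eta\le x\le\rho\sqrt\e$, so that $|x-x^*|\le2x$. For $t\ge s$, the functions $q(t)-e^{-(t-s)/\e}q(s)$ and
\[
P(t+1)-P(t)=\e q(t+1)-\e q(t)+\int_t^{t+1}q
\]
both vanish at $x^*$. By Lemma \ref{lip},
\[
q(x,t)\le1-\tfrac12r_0^3+12\rho,\qquad P(x,t+1)-P(x,t)\le\frac{18x}{\sqrt\e}.
\]
If $\rho<r_0^3/24$, the point $(x,t)$ therefore never belongs to $Z$. By Lemma \ref{pure}, we have $v_j\to q<1$ and $\int_t^{t+1}u_j\to P(t+1)-P(t)$, uniformly for these $x$ and $1\le t\le T_*$. Thus (4) holds for large $j$.

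The sequence and the indices were arbitrary, so the required $\delta_1$ exists. Finally we decrease $\rho$ so that every $\e\le\rho$ meets the smallness conditions imposed above. This completes the proof.
\end{proof}

\section{Discussions and questions}
Theorem \ref{thm2} complements the results of \cite{JSW,JLZ}. There, fast signal diffusion or a slowly decreasing motility leads to a uniform state. Here, slow signal diffusion and a sharply decreasing motility lead to stripes. The stripes do not grow out of a small perturbation of a uniform colony. Each one is created at the front, where the previous stripe has drained its neighbourhood and the density peaks some distance ahead.

The result concerns one space dimension, nearly Gaussian inocula and a singular range of parameters. The thresholds $\delta_0$ and $\delta_1$ come from compactness, and we do not claim that the measured parameters of \cite{Liu} satisfy them. The following questions remain open.
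\begin{itemize}
\item[(1)] Do the increments $x_{k+1}-x_k$ converge? As $\e\to0$ the rule in Remark \ref{rule} contains no parameter, so a positive answer would give an intrinsic wavelength.
\item[(2)] Theorem \ref{thm2} provides a gap next to each stripe, but it does not exclude further stripes that form later between $x_k$ and $x_{k+1}$. It also says nothing about coarsening after time $t_k+T_*$.
\item[(3)] Does the analogous result hold for concentric rings in the plane? Inequality \eqref{key} uses the scaling invariance of the half-line, so a substitute would be needed near the centre of the colony.
\end{itemize}

\end{document}
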